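\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{The Angles of Perfect Parallelepipeds Are Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallelepiped is perfect when its edges, face diagonals and body diagonals all have integer length. The three face angles of any parallelepiped can be approximated, simultaneously and as closely as desired, by those of a perfect parallelepiped. If one or two of the angles are right angles, they can be kept exactly. The proof uses a three-dimensional family of shapes in which the perfect ones are dense. We also give explicit infinite families with no rectangular face and with exactly one. The Bombieri--Lang conjecture implies that the ratios of the edges cannot, in general, be approximated together with the angles.
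\end{abstract}

\section{Introduction}
The perfect cuboid problem asks for a rectangular box in which the distance between any two vertices is an integer. Dropping the right angles gives Guy's problem of the perfect parallelepiped \cite{Guy}, which Sawyer and Reiter \cite{SR} solved by a computer search. Sokolowsky, VanHooft, Volkert and Reiter \cite{SVVR} then found infinitely many dissimilar examples, and a two-parameter family appears in the work of Wyss, Sharipov and Rathbun \cite{Wyss,Sharipov,Rathbun1}. All members of these families have two rectangular faces (we count parallel faces once), so only one face angle varies. Rathbun \cite{Rathbun2} asked for infinite families with no rectangular face and with exactly one. We give such families, and we show that the angles of perfect parallelepipeds are dense in the whole three-dimensional range of possible angles. We reduce the thirteen length conditions to three quadratic equations, and then spread one trivial solution along two families of elliptic curves. That last technique is known from the study of K3 surfaces; see Logan, McKinnon and van Luijk \cite{LMvL} and Swinnerton-Dyer \cite{SD}.

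\section{There are Perfect Parallelepipeds with Nearly Any Angles}
Let $\vec u,\vec v,\vec w$ be the linearly independent edge vectors at a vertex of a parallelepiped. We write $x_1,x_2,x_3$ for their lengths, $\theta_{ij}$ for the angles between them, and $c_{ij}=\cos\theta_{ij}$. Their Gram matrix $G=(g_{ij})$ has $g_{ii}=x_i^2$ and $g_{ij}=c_{ij}x_ix_j$, and every positive definite symmetric matrix arises in this way. Reversing one of the vectors only moves us to another vertex. The edges and diagonals are the thirteen vectors, up to sign, of the form $i\vec u+j\vec v+k\vec w\ne0$ with $i,j,k\in\{-1,0,1\}$. Since we may scale, it is enough to make their lengths rational.

\begin{theorem}\label{main}
Let $\theta_{12},\theta_{13},\theta_{23}$ be the face angles at a vertex of any parallelepiped, and let $\varepsilon>0$. There are infinitely many pairwise dissimilar perfect parallelepipeds whose face angles $\theta'_{ij}$ at a vertex satisfy $|\theta'_{ij}-\theta_{ij}|<\varepsilon$ for all $i<j$. If exactly one or exactly two of the $\theta_{ij}$ are right angles, then the corresponding $\theta'_{ij}$ may be required to be right angles.
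\end{theorem}

The last sentence with three right angles would assert that a perfect cuboid exists.

Throughout, $p$, $q$ and $c$ are real numbers with
\[
0<c<1,\qquad p=\sqrt{1+c},\qquad q=\sqrt{1-c}.
\]
The rational points of the circle $p^2+q^2=2$ are dense in it, so $p$ and $q$ are both rational for a dense set of $c$. We consider the system
\begin{equation}\label{sys}
\begin{aligned}
2(m^2-z^2)&=c\,(a^2-b^2),\\
a^2-z^2&=(1-c)(d^2-m^2),\\
b^2-z^2&=(1+c)(e^2-m^2).
\end{aligned}
\end{equation}
A solution is called \emph{rational} if $p,q,a,b,z,m,d,e$ are all rational. To each solution we attach the symmetric matrix $G$ with entries
\begin{equation}\label{gram}
\begin{aligned}
g_{11}&=\Bigl(\frac{pa+qb}2\Bigr)^2,&
g_{22}&=\Bigl(\frac{pa-qb}2\Bigr)^2,&
g_{33}&=z^2,\\
g_{12}&=\frac{q^2d^2-p^2e^2}4,&
g_{13}&=\frac{m(qa+pb)}2,&
g_{23}&=\frac{m(qa-pb)}2.
\end{aligned}
\end{equation}
The theorem follows quickly from the lemmas of the next section.

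\begin{proof}[Proof of Theorem \ref{main}]
For the first assertion we may perturb the angles so that $c_{12}\ne0$ and $c_{13}\ne\pm c_{23}$. Reversing $\vec u$ and then $\vec w$ if necessary, we have $c_{12}<0$ and $c_{13}+c_{23}>0$. By Lemma \ref{real} there is a real solution of \eqref{sys}, with $zde\neq0$, for which $G$ is the Gram matrix of a parallelepiped with exactly these angles. By Lemma \ref{dense} it is a limit of rational solutions. For those close enough, $G$ is positive definite and has angles as near to the given ones as we wish. By Lemma \ref{lengths} all thirteen lengths are then rational. The approximation with one or two exact right angles is Lemma \ref{right}.

In each case we have shown that the perfect angle triples are dense in a set without isolated points. So every neighborhood contains infinitely many of them, and these come from infinitely many similarity classes.
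\end{proof}

Some solutions of \eqref{sys} are polynomials in $c$. One is
\begin{equation}\label{poly}
\begin{aligned}
a&=16c+11,& z&=16c^2+12c-1,& d&=16c^2+24c+11,\\
b&=3,& m&=16c^2+16c+1,& e&=16c^2+8c+3.
\end{aligned}
\end{equation}
Indeed, both sides of the three equations then equal $8(1+2c)$ times, respectively,
\[
2c(7+8c),\qquad (1-c)(3+4c)(5+4c),\qquad (1+c)(1-16c^2).
\]
Taking $p=7/5$, $q=1/5$, $c=24/25$ and scaling by $3125$ gives a perfect parallelepiped with the following lengths.
\begin{center}
\begin{tabular}{ll}
$\|\vec u\|,\ \|\vec v\|,\ \|\vec w\|$ & $58600,\ 56725,\ 78955$\\
$\|\vec u\pm\vec v\|$ & $30491,\ 111237$\\
$\|\vec w\pm\vec u\|$ & $112005,\ 82405$\\
$\|\vec w\pm\vec v\|$ & $98880,\ 95530$\\
$\|\vec w\pm(\vec u+\vec v)\|$ & $101816,\ 62934$\\
$\|\vec w\pm(\vec u-\vec v)\|$ & $145462,\ 126712$
\end{tabular}
\end{center}
Here $(c_{12},c_{13},c_{23})\approx(-0.861,\,0.311,\,0.036)$. At $c=3/5$ the cosines are approximately $(0.139,\,0.823,\,0.523)$. In both cases
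\[
1+2c_{12}c_{13}c_{23}-c_{12}^2-c_{13}^2-c_{23}^2>0.1,
\]
so $G$ is positive definite. Parallelepipeds with no rectangular face fall into two classes, called acute and obtuse in \cite{Rathbun2}, according as $c_{12}c_{13}c_{23}$ is positive or negative. The ratio $\|\vec u+\vec v\|^2/\|\vec w\|^2=(1-c)d^2/z^2$ is a nonconstant rational function of $c$. Hence \eqref{poly}, with $p$ and $q$ rational, gives infinitely many dissimilar acute examples for $c$ near $3/5$ and infinitely many obtuse ones for $c$ near $24/25$. A two-parameter family with exactly one rectangular face is given in \eqref{rect} below.

\section{The Construction}
We begin by checking that the three equations take care of all thirteen lengths.

\begin{lemma}\label{lengths}
Suppose that \eqref{sys} holds and that \eqref{gram} is the Gram matrix of $\vec u,\vec v,\vec w$. Then $\|\vec u\|=|pa+qb|/2$, $\|\vec v\|=|pa-qb|/2$, $\|\vec w\|=|z|$, and
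\begin{align*}
\|\vec u+\vec v\|&=|qd|,& \|\vec u-\vec v\|&=|pe|,\\
\|\vec w\pm\vec u\|&=\Bigl|m\pm\frac{qa+pb}2\Bigr|,&
\|\vec w\pm\vec v\|&=\Bigl|m\pm\frac{qa-pb}2\Bigr|,\\
\|\vec w\pm(\vec u+\vec v)\|&=|qm\pm a|,&
\|\vec w\pm(\vec u-\vec v)\|&=|pm\pm b|.
\end{align*}
\end{lemma}
\begin{proof}
The edge lengths are immediate. The last two equations of \eqref{sys} say that
\begin{equation}\label{body}
z^2+q^2d^2=a^2+q^2m^2,\qquad z^2+p^2e^2=b^2+p^2m^2.
\end{equation}
Adding these and using the first equation gives
\[
q^2d^2+p^2e^2=a^2+b^2+c(a^2-b^2)=p^2a^2+q^2b^2=2(g_{11}+g_{22}).
\]
With the value of $g_{12}$, this gives the first row. Next,
\[
\Bigl(\frac{pa\pm qb}2\Bigr)^2-\Bigl(\frac{qa\pm pb}2\Bigr)^2=\frac{c(a^2-b^2)}2=m^2-z^2.
\]
Thus $g_{11}+g_{33}=m^2+(qa+pb)^2/4$ and $g_{22}+g_{33}=m^2+(qa-pb)^2/4$, which gives the second row. The third follows from the first row and \eqref{body}, because $g_{13}+g_{23}=qma$ and $g_{13}-g_{23}=pmb$.
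\end{proof}

Up to scaling, the real solutions of \eqref{sys} depend on three parameters, one of which is $c$. These are enough to reach the required angles.

\begin{lemma}\label{real}
Let $c_{12},c_{13},c_{23}\in(-1,1)$ with $c_{12}<0$ and $c_{13}+c_{23}>0$. There are positive numbers $x_1,x_2,x_3$ and a real solution of \eqref{sys} with $zde\ne0$ such that $g_{ii}=x_i^2$ and $g_{ij}=c_{ij}x_ix_j$ for $i<j$.
\end{lemma}
\begin{proof}
Put $\sigma=c_{13}+c_{23}$, $\tau=c_{13}c_{23}$ and $\lambda_0=\sigma/(1+\tau)$. Since $1+\tau-\sigma=(1-c_{13})(1-c_{23})>0$, we have $0<\lambda_0<1$. The linear function $n=\sigma-\lambda\tau$ of $\lambda$ equals $\sigma$ at $0$ and $\lambda_0$ at $\lambda_0$, so it is positive in between. Let
\[
f(\lambda)=n(n-\lambda)(\lambda\sigma-2c_{12})-\lambda\sigma(1-\lambda n).
\]
Then $f(0)=-2c_{12}\sigma^2>0$ and $f(\lambda_0)=-\lambda_0\sigma(1-\lambda_0^2)<0$. Fix a root $\lambda\in(0,\lambda_0)$ of $f$, and define positive numbers by
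\[
x_1^2=1-\lambda c_{23},\qquad x_2^2=1-\lambda c_{13},\qquad x_3^2=\lambda\sigma-2c_{12},\qquad c=x_1x_2.
\]
Then $c^2=1-\lambda n$, so $0<c<1$ and $p^2q^2=\lambda n$. Set
\[
a=\frac{x_1+x_2}p,\qquad b=\frac{x_1-x_2}q,\qquad z=x_3,\qquad m=\frac{pq\,x_3}\lambda.
\]
We have $m^2-z^2=(\lambda\sigma-2c_{12})(n-\lambda)/\lambda$, while
\begin{equation}\label{half}
\frac{c(a^2-b^2)}2=\frac{c\bigl(2x_1x_2-c(x_1^2+x_2^2)\bigr)}{1-c^2}=\frac{\sigma(1-\lambda n)}n.
\end{equation}
These agree because $f(\lambda)=0$, so the first equation of \eqref{sys} holds. Substituting the middle expression of \eqref{half} for $m^2-z^2$, the other two equations become
\begin{align*}
q^2d^2&=(x_1+x_2)^2-c(x_1^2+x_2^2+x_3^2),\\
p^2e^2&=(x_1-x_2)^2+c(x_1^2+x_2^2+x_3^2).
\end{align*}
As $x_1^2+x_2^2+x_3^2=2-2c_{12}$, the right sides are $x_1^2+x_2^2\pm2c_{12}x_1x_2$. They are positive, so they determine real $d,e>0$, and $g_{12}=c_{12}x_1x_2$. Clearly $g_{ii}=x_i^2$. Finally,
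\[
g_{13}=\frac{m(x_1-cx_2)}{pq}=\frac{x_1x_3(1-x_2^2)}\lambda=c_{13}x_1x_3,
\]
and in the same way $g_{23}=m(x_2-cx_1)/(pq)=c_{23}x_2x_3$.
\end{proof}

To pass from real to rational solutions, we need to make two binary quadratic forms squares at the same time. For $f_i=\alpha_is^2+2\beta_ist+\gamma_it^2$, $i=1,2$, put
\begin{gather*}
\Delta_i=\beta_i^2-\alpha_i\gamma_i,\qquad J=\beta_1\beta_2-\tfrac12(\alpha_1\gamma_2+\alpha_2\gamma_1),\\
\omega=(\alpha_1s+\beta_1t)(\beta_2s+\gamma_2t)-(\beta_1s+\gamma_1t)(\alpha_2s+\beta_2t).
\end{gather*}
Expansion gives the classical identity
\begin{equation}\label{syz}
\omega^2=\Delta_2f_1^2-2Jf_1f_2+\Delta_1f_2^2.
\end{equation}
The product $f_1f_2$ has four distinct zeros on $\mathbb P^1$ exactly when $\Delta_1\Delta_2(J^2-\Delta_1\Delta_2)\ne0$. This is also the condition for
\[
E:\quad Y^2=X(X^2-2JX+\Delta_1\Delta_2)
\]
to be an elliptic curve. We call $P\in\mathbb P^1(\mathbb C)$ \emph{good} if this condition holds, if $f_1f_2$ does not vanish at $P$, and if the points $\pm R$ of $E$ with $X=\Delta_2f_1(P)/f_2(P)$ satisfy $2520R\ne0$. A linear change of $s,t$ multiplies $\Delta_1,\Delta_2,J$ and $X$ by the square of its determinant, so goodness does not depend on the coordinates. The number $2520$ comes from Mazur's theorem \cite{Mazur}: a rational torsion point of an elliptic curve over $\mathbb Q$ has order $1,\dots,10$ or $12$.

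\begin{lemma}\label{line}
Let $f_1,f_2$ have rational coefficients, and let $P\in\mathbb P^1(\mathbb Q)$ be a good point at which both are rational squares. Let $I\subset\mathbb P^1(\mathbb R)$ be an open interval containing $P$ on which both are positive. Then the rational points at which both are rational squares are dense in $I$.
\end{lemma}
\begin{proof}
The curve $\Gamma\subset\mathbb P^3$ given by $d^2=f_1(s,t)$, $e^2=f_2(s,t)$ is smooth of genus one, and it has a rational point $O$ above $P$. Take $O$ as origin. By \eqref{syz},
\[
\varphi(s:t:d:e)=\bigl(\Delta_2d^2/e^2,\ \Delta_2d\,\omega/e^3\bigr)
\]
defines a morphism $\Gamma\to E$ over $\mathbb Q$. Since $P$ is good, $R=\varphi(O)$ has infinite order by Mazur's theorem. Changing the sign of $d$ in $O$ gives a rational point which the homomorphism $\varphi-R$ sends to $-2R$. Hence $\Gamma(\mathbb Q)$ is infinite. The identity component of $\Gamma(\mathbb R)$ is a circle group of index at most two, so its rational points form an infinite, and therefore dense, subgroup. The interval $I$ lifts to a connected subset of $\Gamma(\mathbb R)$ through $O$, and the result follows.
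\end{proof}

For every $c$, the system \eqref{sys} has the solution $a=b=z=m=d=e=1$. This one solution is all that we need to get started.

\begin{lemma}\label{dense}
Every real solution of \eqref{sys} with $zde\ne0$ is a limit of rational solutions.
\end{lemma}
\begin{proof}
We may move $c,a,b,m$ slightly and solve again for $z,d,e$. So we may assume that $p$ and $q$ are rational and that all six unknowns are nonzero. After changing signs, all six are positive. From now on $c$ is fixed.

The first equation of \eqref{sys} defines the quadric surface
\[
\mathcal Q:\quad 2(m-z)(m+z)=c(a-b)(a+b)
\]
in $\mathbb P^3$. Its two families of lines identify it over $\mathbb Q$ with $\mathbb P^1\times\mathbb P^1$. The other equations ask that
\[
F_1=m^2+\frac{a^2-z^2}{1-c}\qquad\text{and}\qquad F_2=m^2+\frac{b^2-z^2}{1+c}
\]
be squares. Let $W$ be the open set of real points of $\mathcal Q$ that have a representative with $a,b,z,m,F_1,F_2>0$. If we normalize $m=1$, then $z^2,F_1,F_2$ are affine functions of $(a^2,b^2)$. So $W$ is homeomorphic to a convex subset of the plane, and is connected.

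Let $U$ be the set of points of $\mathcal Q$ which, on each of the two lines through them, are good for the restrictions of $F_1,F_2$. This set is Zariski open, because $2520R\ne0$ is expressed by the nonvanishing of a division polynomial. Let $A$ be the set of rational points of $U\cap W$ at which $F_1$ and $F_2$ are rational squares. Since \eqref{sys} is homogeneous, it suffices to show that $A$ is dense in $W$.

We first show that $P=(1:1:1:1)$ lies in $A$. Only $P\in U$ needs proof. Write $p=k_1/k_0$ and $q=k_2/k_0$ with $\gcd(k_0,k_1,k_2)=1$. Reducing $k_1^2+k_2^2=2k_0^2$ modulo $3$ and $4$ shows that all three $k_i$ are prime to $6$. Hence $c=p^2-1=h/k$ in lowest terms, with $6\mid h$.

We parametrize each line through $P$ so that $P=(1:0)$ and $\alpha_1=\alpha_2=1$. Then $R=(\Delta_2,\Delta_2(\beta_2-\beta_1))$, and the duplication formula $X(2R)=(X^2-\Delta_1\Delta_2)^2/(4Y^2)$ gives
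\[
X(2R)=T^2,\qquad T=\frac{\Delta_1-\Delta_2}{2(\beta_1-\beta_2)}.
\]
By the Nagell--Lutz theorem \cite[Chapter II]{ST}, the nonzero rational torsion points of an elliptic curve $Y^2=g(X)$, with $g$ a monic cubic over $\mathbb Z$, have integer coordinates. Clearing denominators, we see that $R$ has infinite order if some prime divides the denominator of $T$ but not those of $\Delta_1,\Delta_2,J$.

The first line is $a=b=s+t$, $z=m=s$. On it
\[
f_1=s^2+\frac{2st+t^2}{1-c},\qquad f_2=s^2+\frac{2st+t^2}{1+c},
\]
and so
\[
\Delta_1=\frac c{(1-c)^2},\quad \Delta_2=\frac{-c}{(1+c)^2},\quad J=0,\quad T=\frac{1+c^2}{2(1-c^2)}.
\]
The curve $E$ is nonsingular since $\Delta_1\Delta_2<0$. As $h$ is even, the prime $2$ shows that $R$ has infinite order.

The second line is $a=s+(2-c)t$, $b=s-(2+c)t$, $z=s-2ct$, $m=s$. On it
\begin{align*}
f_1&=s^2+\frac{2+c}{1-c}\bigl(2st+(2-3c)t^2\bigr),\\
f_2&=s^2-\frac{2-c}{1+c}\bigl(2st-(2+3c)t^2\bigr),
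\end{align*}
and so $J=-8$ and
\[
\Delta_1=\frac{3c(4-c^2)}{(1-c)^2},\quad \Delta_2=\frac{-3c(4-c^2)}{(1+c)^2},\quad T=\frac{3c(4-c^2)(1+c^2)}{2(1-c^2)(2+c^2)}.
\]
Again $\Delta_1\Delta_2<0$. The integer $k^2+h^2/2$ exceeds $1$ and is prime to $6k$. Let $\ell$ be a prime factor of it. Modulo $\ell$ we have $c^2\equiv-2$, so $1-c^2\equiv3$, $4-c^2\equiv6$ and $1+c^2\equiv-1$. Thus $\ell$ divides the denominator of $T$ but not those of $\Delta_1,\Delta_2,J$. So $R$ has infinite order here as well, and $P\in A$.

Now let $I\times I'\subset W$ be a product of open intervals containing a point $(\xi,\eta)$ of $A$. The line $\mathbb P^1\times\{\eta\}$ meets $U$, so all but finitely many of its points lie in $U$. By Lemma \ref{line}, the points of $A$ on $I\times\{\eta\}$ are therefore dense in it. For each such point $(\xi',\eta)$, the same argument applies to $\{\xi'\}\times I'$. Hence $A$ is dense in $I\times I'$.

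Every point of the closure of $A$ in $W$ lies in such a product. So that closure is open as well as closed. It is nonempty and $W$ is connected, so it is all of $W$.
\end{proof}

Exact right angles are handled by an explicit formula. The case $\delta=0$ below is a rewriting of the known family with two rectangular faces \cite{Wyss,Sharipov,Rathbun1}. The case $\delta=1$ is a variation on it with one.

\begin{lemma}\label{right}
If exactly one or exactly two of the face angles at a vertex of a parallelepiped are right angles, then its angles are a limit of the angles of perfect parallelepipeds having those same right angles.
\end{lemma}
\begin{proof}
Let $\delta\in\{0,1\}$ and $r>0$, and define $y$ by $(4-2\delta)pqy=c^2r^2$. Consider
\begin{equation}\label{rect}
G=\begin{pmatrix}
c^2r^2&0&\delta pqy\\
0&c^2&\frac12c(y^2-1)\\
\delta pqy&\frac12c(y^2-1)&(y-pq)^2
\end{pmatrix}.
\end{equation}
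If this is the Gram matrix of $\vec u,\vec v,\vec w$, then $\|\vec u\|=cr$, $\|\vec v\|=c$ and $\|\vec u\pm\vec v\|=c\sqrt{1+r^2}$. Put $\kappa_1=1$, $\kappa_0=-1$ and $\kappa_{-1}=1-2\delta$. For $j\in\{-1,0,1\}$ we have
\[
\|\vec w+j\vec u\|^2=(y+\kappa_jpq)^2.
\]
Adding $c^2\pm c(y^2-1)$ and using $p^2q^2+c^2=1$ gives
\[
\|\vec w+j\vec u+\vec v\|^2=(py+\kappa_jq)^2,\qquad
\|\vec w+j\vec u-\vec v\|^2=(qy+\kappa_jp)^2.
\]
So all thirteen lengths are rational when $p$, $q$, $r$ and $\sqrt{1+r^2}$ are rational. Such parameters are dense, and positive definiteness is an open condition. It remains to realize the given angles with real parameters.

Write $S=pq$ and $y=\rho S$. Any $S\in(0,1)$ and $\rho>1$ can occur, and then
\[
c_{12}=0,\qquad c_{13}=\frac{\delta\sqrt{\rho/2}}{\rho-1},\qquad c_{23}=\frac{\rho^2S^2-1}{2(\rho-1)S}.
\]
If two angles are right, label them $\theta_{12},\theta_{13}$ and take $\delta=0$, $\rho=2$. If only one is right, label it $\theta_{12}$, reverse $\vec u$ if necessary so that $c_{13}>0$, and take $\delta=1$. The formula for $c_{13}$ tends to $1$ as $\rho\to2$ and to $0$ as $\rho\to\infty$, so some $\rho$ gives the required value. In both cases, with $\rho$ fixed, the formula for $c_{23}$ tends to $-\infty$ as $S\to0$ and to $(\rho+1)/2>1$ as $S\to1$. So some $S$ gives the required $c_{23}$.
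\end{proof}

For instance, take $p=7/5$, $q=1/5$ and scale by $875$. Then $\delta=0$, $r=4/3$ recovers the example of \cite{SR} with edges $1120$, $840$, $1035$. The choice $\delta=1$, $r=3/4$ gives edges $630$, $840$, $565$, one rectangular face with diagonal $1050$, other face diagonals $565$, $1055$, $959$, $1063$, and body diagonals $959$, $1063$, $1309$, $1387$.

\section{The Edges}
A parallelepiped is determined up to similarity by three angles and two ratios of edges, or equivalently by its Gram matrix viewed as a point of $\mathbb P^5$. It is natural to ask whether all five quantities can be approximated at once. The Bombieri--Lang conjecture, which states that the rational points of a variety of general type are not Zariski dense, would rule this out. Van Luijk \cite{vL} showed that the surface of perfect cuboids is of general type, and we prove the analogue for parallelepipeds.

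\begin{theorem}\label{lang}
Assume the Bombieri--Lang conjecture. Then some nonzero homogeneous polynomial in the $g_{ij}$ vanishes on the Gram matrices of all perfect parallelepipeds. In particular, the perfect shapes are nowhere dense among all shapes.
\end{theorem}
\begin{proof}
Let $\nu$ run over the thirteen nonzero vectors of $\{-1,0,1\}^3$ up to sign. The linear forms $L_\nu(G)=\nu^TG\nu$ define distinct hyperplanes $H_\nu\subset\mathbb P^5$, and they embed $\mathbb P^5$ linearly in $\mathbb P^{12}$. Let $V\subset\mathbb P^{12}$ be the preimage of this subspace under the map that squares every coordinate, and let $\pi:V\to\mathbb P^5$ be the resulting finite flat map. The lengths of a perfect parallelepiped form a rational point of $V$. It is therefore enough to prove that $V$ is of general type.

The scheme $V$ is a complete intersection of seven quadrics. It is geometrically integral, since no nonempty product of distinct $L_\nu$ is a square. Any three of the $L_\nu$ are independent, and $V$ is smooth above the points lying on at most two of the $H_\nu$. So $V$ is normal. By adjunction $K_V=\mathcal O_V(14-13)$ is Cartier and ample, and by the ramification formula
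\[
K_V=\pi^*(K_{\mathbb P^5}+D),\qquad D=\tfrac12\sum_\nu H_\nu.
\]

Blowing up the intersections of the $H_\nu$ in order of increasing dimension gives a log resolution of $(\mathbb P^5,D)$. A nonempty intersection of codimension $k$, contained in exactly $\mu$ of the hyperplanes, contributes discrepancy $k-1-\mu/2$. We claim that $\mu<2k$. For $k\le2$ we have $\mu=k$. For larger $k$, note that the thirteen points $\nu$ reduce modulo $3$ to the thirteen points of $\mathbb P^2(\mathbb F_3)$. Thus a line over $\mathbb Q$ contains at most $4$ of them, and a conic over $\mathbb Q$, possibly degenerate, contains at most $7$. Four distinct points impose dependent conditions on conics only when they are collinear, so $k=3$ gives $\mu\le4$. If $k\ge4$, a rational point of the intersection is a conic through all $\mu$ points, so $\mu\le7$. This proves the claim.

All discrepancies therefore exceed $-1$; that is, $(\mathbb P^5,D)$ is Kawamata log terminal. For a finite map of normal varieties with $K_V=\pi^*(K_{\mathbb P^5}+D)$, this property passes to $V$ \cite[Proposition 5.20]{KM}. Since $K_V$ is Cartier, the discrepancies of $V$ are integers, and hence nonnegative. So $V$ has canonical singularities and ample canonical class, and it is of general type.
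\end{proof}

The squares $c_{ij}^2$ are rational functions on $\mathbb P^5$. So Theorem \ref{main} shows, unconditionally, that the Zariski closure of the perfect shapes has dimension at least three. Theorem \ref{lang} bounds that dimension by four, but only conditionally. We have not determined the dimension. Is there a four-dimensional family in which the perfect shapes are Zariski dense? Our construction also does not control the square class of $\det G$. It leaves open the questions of Sawyer and Reiter on integer volume and rational coordinates, as well as the case of three right angles.

\end{document}
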